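\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[A short proof of the weighted radial HLS inequality]
{A short proof of the weighted HLS inequality for radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26D15. Secondary 42B20, 47G40}

\begin{abstract}
This paper gives a short, self-contained proof of the weighted
Hardy-Littlewood-Sobolev (HLS) inequality of Hidano and Kurokawa for
radially symmetric functions. One argument covers all dimensions
$n\geq 2$, the end-point case, and the larger range of weights due to
Rubin.

The law of cosines bounds the weighted kernel, integrated over a
sphere, by the unweighted Riesz kernel on the line. The estimate on
the line is then obtained by integrating an inequality between two
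numbers. No maximal function, interpolation theorem, rearrangement or
known convolution inequality is used.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the weighted
Hardy-Littlewood-Sobolev (HLS) inequality for radial functions on
$\R^n$, $n\geq 2$, which is Theorem 2.1 of Hidano and Kurokawa
\cite{HK} (see \eqref{main} below). The inequality is known in the
whole range treated here. Our contribution is the proof.

Hidano and Kurokawa, who extended a result of Vilela \cite{V}, reduce
the inequality to the one-dimensional weighted theorem of Stein and
Weiss \cite{StW}. For $n=2$ they need a separate and much longer
argument based on Muckenhoupt's weighted maximal inequality. A larger
range of weights had been found by Rubin \cite{Ru}. It was rediscovered
by De N\'apoli, Drelichman and Dur\'an \cite{DDD}, whose proof is the
simplest that we know and the closest to ours. They write the operator
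as a convolution on the multiplicative group $(0,\infty)$ and show, by
a case analysis of a spherical integral, that its kernel lies in a weak
Lebesgue space. They then quote the weak Young inequality, which rests
on Marcinkiewicz interpolation. D'Ancona and Luc\`a \cite{DL} extended
this method to mixed radial-angular norms. Further proofs, together
with necessary conditions, are due to Duoandikoetxea \cite{Du} and to
Nowak and Stempak \cite{NS}. (For \cite{Ru} and \cite{Du} we rely on
the account in \cite{NS}.)

Our proof has two steps. In the first we integrate over the angles, as
in \cite{HK}, and use the logarithm of the radius as the variable, which
amounts to the multiplicative convolution of \cite{DDD}; see also
Beckner \cite{Be}. We do not determine the behavior of the resulting
kernel. We only bound it by a single power (see \eqref{kernel} below),
and this requires no case distinction in the dimension, the exponents or
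the radii. The second step is the unweighted inequality of Hardy and
Littlewood \cite{HL} on the line. It contains the analytic difficulty
of the theorem, so we prove it. It follows from a numerical inequality
(see \eqref{numbers} below) by one substitution and one integration.
Beyond calculus, the whole proof uses only Tonelli's theorem and the
duality between $L^q$ and $L^{q'}$.

As for notation, $p'=p/(p-1)$. We write $d\sigma$ for the surface
measure on the unit sphere $S^{n-1}$ and $|S^k|$ for the area of $S^k$,
with $|S^0|=2$. The letter $C$ stands for positive constants which
depend only on the dimension and the exponents.

Section 2 contains the theorem and its complete proof. In Section 3 we
briefly recall how it enters the radial Strichartz estimates of
\cite{HK}.

\section{Weighted HLS inequality}

For $0<\gamma<n$ the Riesz potential of $v$ is
\begin{equation}
(T_\gamma v)(x)=\int_{\R^n}|x-y|^{-\gamma}v(y)\,dy .
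\end{equation}

\begin{thm}\label{thm}
Let $n\geq 2$ and $1<p<q<\infty$, and assume
\begin{equation}\label{range}
\alpha<\frac1{p'}+\frac{n-1}{q'},\qquad
\beta<\frac nq,\qquad
\alpha+\beta\geq 0 .
\end{equation}
Put $\delta=(1/p)-(1/q)$ and $\mu=\alpha+\beta+\delta$. Then
\begin{equation}\label{main}
\bigl\||x|^{-\beta}T_{n-\mu}v\bigr\|_{L^q(\R^n)}
\leq
C\bigl\||x|^{\alpha-(n-1)\delta}v\bigr\|_{L^p(\R^n)}
\end{equation}
for every radial $v$ for which the right-hand side is finite, with
$C=C(n,p,q,\alpha,\beta)$.
\end{thm}

\noindent{\it Remark}. The hypotheses give $0<\delta<1$ and
$\delta\leq\mu<n$. Theorem 2.1 of \cite{HK} is the special case
$\alpha<1/p'$, $\beta<1/q$. After the weight exponents are renamed,
\eqref{range} is the range of \cite{Ru} and \cite{DDD} for $p<q$.

\medskip

{\it Proof of Theorem \ref{thm}.} The first step removes both the
weights and the dimension.

\begin{prop}\label{prop}
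Let $n\geq 2$, $0<\delta<1$ and $A,B>0$, and suppose that
$\gamma:=A+B\leq n-\delta$. If $r=|x|$ and $\lambda$ are positive and
distinct, then
\begin{equation}\label{kernel}
r^A\lambda^B\int_{S^{n-1}}\frac{d\sigma(\omega)}{|x-\lambda\omega|^{\gamma}}
\leq C\,|\log r-\log\lambda|^{\delta-1}.
\end{equation}
\end{prop}

{\it Proof of Proposition \ref{prop}.} Let $\theta\in[0,\pi]$ be the
angle between $x$ and $\omega$, and put
$$
\rho=\frac{|x-\lambda\omega|}{r+\lambda},\qquad
\tau=\frac{|r-\lambda|}{r+\lambda},\qquad
u=|\log r-\log\lambda| .
$$
The law of cosines reads
$\rho^2=\sin^2(\theta/2)+\tau^2\cos^2(\theta/2)$. Since $\tau\leq 1$
and $\sin(\theta/2)\geq\theta/\pi$, it gives
$$
\max\{\tau,\theta/\pi\}\leq\rho\leq 1 .
$$
In particular $\sin\theta\leq\pi\rho$. Also
$\rho^{n-2-\gamma}\leq\rho^{\delta-2}$, because $\gamma\leq n-\delta$.
Hence
\begin{equation}\label{angle}
\begin{split}
\int_{S^{n-1}}\rho^{-\gamma}\,d\sigma
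&=|S^{n-2}|\int_0^\pi\rho^{-\gamma}\sin^{n-2}\theta\,d\theta\\
&\leq C\int_0^\infty\max\{\tau,\theta/\pi\}^{\delta-2}\,d\theta
\leq C\tau^{\delta-1}.
\end{split}
\end{equation}
The smaller of $r$ and $\lambda$ is $e^{-u}$ times the larger. So, with
$\varepsilon=\min\{A,B\}>0$,
$$
\frac{r^A\lambda^B}{(r+\lambda)^\gamma}\leq e^{-\varepsilon u},
\qquad
\frac1\tau=1+\frac{2}{e^u-1}\leq\frac{u+2}{u}.
$$
The left-hand side of \eqref{kernel} is therefore at most
$Ce^{-\varepsilon u}(u+2)^{1-\delta}u^{\delta-1}\leq Cu^{\delta-1}$.
\hfill$\square$

\medskip

The second step is a direct proof of the following classical inequality
of Hardy and Littlewood \cite{HL}.

\begin{lem}\label{lem}
Let $1<p<q<\infty$ and $\delta=(1/p)-(1/q)$. For non-negative
$f\in L^p(\R)$ put $(If)(s)=\int_\R|s-t|^{\delta-1}f(t)\,dt$. Then
\begin{equation}\label{line}
\|If\|_{L^q(\R)}\leq C\|f\|_{L^p(\R)} .
\end{equation}
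\end{lem}

{\it Proof of Lemma \ref{lem}.} Put $c=\max\{1/p,1/q'\}<1$, and define
$\psi(X)=X^{1+\delta}$ for $0\leq X\leq 1$ and $\psi(X)=X^c$ for
$X\geq 1$. Then
\begin{equation}\label{numbers}
X^{1/p}\,Y^{1/q'}\leq XY+\psi(X)+\psi(Y)\qquad(X,Y\geq 0).
\end{equation}
Indeed, let $Z=\max\{X,Y\}$ and note that $(1/p)+(1/q')=1+\delta$. The
left-hand side is at most $XY$ if $X,Y\geq 1$, at most
$Z^{1+\delta}=\psi(Z)$ if $X,Y\leq 1$, and at most $Z^c=\psi(Z)$ if $1$
lies between $X$ and $Y$.

By duality it suffices to bound $\int_\R g\,If\,ds$ for
$f,g:\R\to[0,\infty)$ with $\|f\|_{L^p}=\|g\|_{L^{q'}}=1$. For
$s\neq t$, take $X=|s-t|f(t)^p$ and $Y=|s-t|g(s)^{q'}$ in
\eqref{numbers} and divide by $|s-t|^2$:
\begin{equation}\label{pointwise}
\frac{f(t)g(s)}{|s-t|^{1-\delta}}
\leq
f(t)^pg(s)^{q'}
+\frac{\psi\bigl(|s-t|f(t)^p\bigr)}{|s-t|^2}
+\frac{\psi\bigl(|s-t|g(s)^{q'}\bigr)}{|s-t|^2}.
\end{equation}
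For every $h\geq 0$ we have, by scaling,
$$
\int_\R\frac{\psi(|z|h)}{z^2}\,dz=Kh,\qquad
K:=2\int_0^\infty\frac{\psi(X)}{X^2}\,dX=\frac2\delta+\frac2{1-c}.
$$
Thus the integral in $s$ of the second term on the right of
\eqref{pointwise} is $Kf(t)^p$, and the integral in $t$ of the third
term is $Kg(s)^{q'}$. Integrating \eqref{pointwise} over $\R^2$, we
obtain $\int_\R g\,If\,ds\leq 1+2K$ by Tonelli's theorem.
\hfill$\square$

\medskip

It remains to put the two steps together. Replacing $v$ by $|v|$, we may
assume $v(y)=w(|y|)\geq 0$. Set
$$
\tilde\alpha=\alpha-(n-1)\delta,\qquad
A=\frac nq-\beta,\qquad
B=\frac n{p'}-\tilde\alpha=\frac1{p'}+\frac{n-1}{q'}-\alpha .
$$
Then $\gamma:=A+B=n-\mu$, and the three conditions in \eqref{range} say
exactly that $B>0$, $A>0$ and $\gamma\leq n-\delta$. Let
$f(t)=e^{(n-B)t}w(e^t)$. For $|x|=r=e^s$, polar coordinates,
Proposition \ref{prop} and the substitution $\lambda=e^t$ give
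\begin{equation}\label{reduction}
\begin{split}
r^A(T_\gamma v)(x)
&=\int_0^\infty
\biggl(r^A\lambda^B\int_{S^{n-1}}
\frac{d\sigma(\omega)}{|x-\lambda\omega|^{\gamma}}\biggr)
\lambda^{n-B}w(\lambda)\,\frac{d\lambda}{\lambda}\\
&\leq C\,(If)(s).
\end{split}
\end{equation}
Since $Aq=n-\beta q$ and $(n-B)p=n+\tilde\alpha p$, it follows that
\begin{align*}
\bigl\||x|^{-\beta}T_\gamma v\bigr\|_{L^q(\R^n)}^q
&=\int_{\R^n}\bigl(|x|^AT_\gamma v\bigr)^q\frac{dx}{|x|^n}
\leq C\|If\|_{L^q(\R)}^q,\\
\bigl\||x|^{\tilde\alpha}v\bigr\|_{L^p(\R^n)}^p
&=\int_{\R^n}\bigl(|x|^{n-B}v\bigr)^p\frac{dx}{|x|^n}
=|S^{n-1}|\,\|f\|_{L^p(\R)}^p .
\end{align*}
Lemma \ref{lem} now yields \eqref{main}. In particular, the integral
defining $T_\gamma v$ converges absolutely almost everywhere. This
proves Theorem \ref{thm}.
\hfill$\square$

\medskip

\noindent{\it Remark}. The size of the spherical integral in
\eqref{kernel} is well known; see Lemma 4.2 of \cite{DDD} and Lemma 2.1
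of \cite{DL}. Those lemmas distinguish $\gamma<n-1$, $\gamma=n-1$ and
$\gamma>n-1$. The proof of the first also treats separately odd $n$,
even $n\geq 4$ and $n=2$, and the proof of the second treats four ranges
of $r/\lambda$. We avoid the cases in $\gamma$ because $\rho\leq 1$ lets
us pass at once to the worst exponent $\gamma=n-\delta$. The plane is
not exceptional because we integrate in $\theta$, where the density
$\sin^{n-2}\theta$ is bounded for all $n\geq 2$. The variables
$|x-\lambda\omega|$ and $\cos\theta$, used in \cite{HK} and \cite{DDD}
respectively, produce the factor $\sin^{n-3}\theta$, which is singular
for $n=2$.

\medskip

\noindent{\it Remark}. In effect, \eqref{pointwise} sorts the pairs
$(s,t)$ by the relative sizes of $f(t)^p$, $g(s)^{q'}$ and $|s-t|^{-1}$.
This idea is related to the truncation by height in Marcinkiewicz's
theorem, and to the layer-cake proof of the HLS inequality in Section 4.3
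of Lieb and Loss \cite{LL}, where the measures of three level sets are
compared. We have not met the pointwise form \eqref{pointwise} in the
literature. It makes level sets, weak-type estimates and the
optimization of a cut-off unnecessary.

\section{Strichartz estimates for radial solutions}

This section only recalls how Theorem \ref{thm} is applied, and nothing
in it is new. Let $2<q<\infty$ and $\delta=(1/2)-(1/q)$. The operator
$|D_x|^{-\delta}=(-\Delta)^{-\delta/2}$ is a constant multiple of
$T_{n-\delta}$. Taking $p=2$ and $\beta=-\alpha$ in \eqref{main}, we get
for radial $v$ and $-1/q<\alpha<1/2$
\begin{equation}\label{sobolev}
\bigl\||x|^{\alpha}|D_x|^{-\delta}v\bigr\|_{L^q(\R^n)}
\leq C\bigl\||x|^{\alpha-(n-1)\delta}v\bigr\|_{L^2(\R^n)} .
\end{equation}
Following Vilela \cite{V}, Hidano and Kurokawa apply \eqref{sobolev} at
each fixed time to a fractional derivative of a free solution. They then
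control the right-hand side by known weighted space-time $L^2$
estimates. The choice $\alpha=0$ leads to their global and local
estimates for the wave equation (Theorems 3.1 and 5.1 of \cite{HK}). The
choice $q=2n/(n-2)$, $n\geq 3$, leads to their end-point estimate for
the Schr\"odinger equation (Theorem 6.1 of \cite{HK}). All three
deductions use the weighted HLS inequality only through
\eqref{sobolev}, that is, at the end point $\alpha+\beta=0$. They can
therefore be based on Section 2 without change.

\end{document}
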